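\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\II}{{\rm II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large Regular algebraic hypersurfaces of constant mean curvature in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider regular real algebraic hypersurfaces of non-zero constant mean curvature in Euclidean space. Barbosa and do Carmo proved that in $\R^3$ these are spheres or round cylinders, and they asked whether this remains true in higher dimensions. We prove that it is true in $\R^4$, with no restriction on the degree. More generally, every properly embedded semi-algebraic end of non-zero constant mean curvature in $\R^4$ lies in a round cylinder. We show that such an end contains a thin tube, which we continue into the complex domain by a pole ansatz along null lines. If the tube is curved, then its expansion has a transcendental coefficient. For a general tube this follows from constraints on poles that have no solution, and for a tube around a holomorphic curve it follows from a hypergeometric recursion.
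\end{abstract}

\section{Introduction}

A natural way to look for explicit solutions of a geometric variational problem is to try zero sets of polynomials. For minimal hypersurfaces this is often successful: there are many algebraic minimal surfaces in $\R^3$, and there are many algebraic minimal cones \cite{Hsiang}. It is usually hard to show that a solution is \emph{not} algebraic; for Lawson's minimal surfaces in the three-sphere this was done only recently \cite{HH}. For non-zero constant mean curvature (CMC), the standard algebraic examples in Euclidean space are the spheres and the round cylinders $S^k\times\R^l$.

In this paper we study CMC hypersurfaces that are \emph{regular algebraic}, i.e., zero sets of real polynomials whose gradient does not vanish on the zero set. Perdomo excluded cubic CMC surfaces in $\R^3$ \cite{Perdomo}. Barbosa and do Carmo then proved that spheres and round cylinders are the only regular algebraic CMC surfaces in $\R^3$ \cite{BdC}; see \cite{BBCF,Sampaio} for extensions to subanalytic surfaces. Their proof rests on the exponential convergence of embedded ends to Delaunay surfaces \cite{KKS}. They posed the same question in higher dimensions and pointed out that this structure theorem is not available there. The answers that we know of restrict the degree: there are no irreducible cubic examples \cite{PT}, and a regular example has even degree and is a sphere or a round cylinder if the degree is two \cite{BFH}. We answer the question in $\R^4$ for all degrees.

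Our main result is the following (see Theorem~\ref{thm} for a stronger statement): \emph{A connected component of a regular algebraic hypersurface in $\R^4$ with non-zero constant mean curvature is a round $S^3$, $S^2\times\R$ or $S^1\times\R^2$.}

The new feature in $\R^4$ is that an end can be a thin tube around a curved surface, which we call its core. CMC tubes around minimal submanifolds are known to exist in Riemannian manifolds \cite{MMP}, and a curved core produces deviations from a cylinder that decay only like powers. Decay rates alone therefore give no contradiction. Instead, we use complex coordinates in which the metric is $dz\,dw+d\xi\,d\eta$ and write the tube as
\begin{equation}\label{ansatz}
\xi=c(z,w)+\frac1{\eta-\bar c(z,w)}+\cdots,
\end{equation}
where $c$ describes the core. We follow this pole ansatz far out along the null normals of the core. After rescaling, the function $1/\eta$ is deformed into a primitive of
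\begin{equation}\label{square}
-\Bigl(\sum_i\frac{m_i}{Y-y_i}\Bigr)^2,
\end{equation}
where the $m_i$ are positive integers and the poles $y_i$ are determined by the curvature of the core. This primitive is algebraic only if
\begin{equation}\label{locus}
\sum_{k\ne i}\frac{m_k}{y_i-y_k}=0\quad\text{for all }i,
\end{equation}
which is impossible if there is more than one pole. It follows that the core is, to high order, a holomorphic curve. Such cores pass this first test, and we exclude them by a second expansion on a still larger scale.

We do not settle the question in $\R^d$ for $d\geq5$. The obstacles are described in Section~\ref{sec:discussion}.

The paper is organized as follows. In Section~\ref{sec:infinity} we reduce the problem to tubes over a plane. In Section~\ref{sec:plane} we show that these tubes are cylinders and state the main theorem. Section~\ref{sec:discussion} contains concluding remarks. The longer proofs are in Appendix~\ref{app:proofs}, and two facts about power series are in Appendix~\ref{app:series}.\\

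\noindent{\bf Notation:} We write $N$ for the unit normal, $\II$ for the second fundamental form, and $h=\dv N$ for the sum of the principal curvatures. We scale so that $h=1$. The factor $S^k$ of a round cylinder then has radius $k$.

\section{Behavior at infinity}\label{sec:infinity}

In this section and the next, $M\subset\R^4$ is a smooth, embedded, connected, unbounded semi-algebraic hypersurface with $h=1$ such that $\overline M\setminus M$ is bounded. Since $M$ is real analytic, it lies in a round cylinder as soon as an open piece of it does. We treat tubes over a half-line (Section~\ref{sec:line}), determine the limits of $M$ at infinity (Section~\ref{sec:limits}), and reduce to tubes over a plane (Section~\ref{sec:reduction}).

We use the standard properties of semi-algebraic sets \cite{BCR}: stability under first-order definitions, semi-algebraic choice, curve selection, and stratification. We also use Puiseux's theorem in the following form. A semi-algebraic function $F(r,y)$, defined for large $r$ and for $y$ in an open set, has a convergent expansion
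\begin{equation}\label{puiseux}
F(r,y)=\sum_{i\geq i_0}F_i(y)\,r^{-i/q}
\end{equation}
for large $r$ and for $y$ in a smaller open set, where the $F_i$ are analytic and lie in one finite extension of $\C(y)$. In particular, a semi-algebraic function of $r$ alone is eventually zero or asymptotic to a multiple of a power of $r$, and it satisfies $F'=O(|F|/r)$. Finally, Crofton's formula shows that the volume of $M$ in any ball of radius $\rho$ is at most $C\rho^3$.

\subsection{Tubes over a half-line}\label{sec:line}

Tubes with a one-dimensional core can be handled by real methods.

\begin{proposition}\label{prop:line}
Let $k\geq1$. Let $c(s)\in\R^{k+1}$ and $R(s,\omega)\in\R$ be smooth semi-algebraic functions of $s>s_0$ and $\omega\in S^k$ such that $c=o(s)$ and $R(s,\cdot)\to0$ in $C^\infty(S^k)$ as $s\to\infty$. If the hypersurface
\[
\bigl\{\bigl(s,\;c(s)+(k+R(s,\omega))\,\omega\bigr)\bigr\}\subset\R^{k+2}
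\]
has $h=1$, then it coincides with a round cylinder for large $s$.
\end{proposition}

(The proof is in Appendix~\ref{app:line}.)

\subsection{Limits along curves}\label{sec:limits}

\begin{lemma}\label{lem:limit}
Let $Z$ be a semi-algebraic set, let $\gamma(t)\in Z$ be a semi-algebraic curve with $|\gamma(t)|=t$, and let $\Lambda(t)\geq1$ be semi-algebraic. As $t\to\infty$, the sets $\Lambda(t)(Z-\gamma(t))$ converge locally in the Hausdorff sense to a closed semi-algebraic set. This set is invariant under translations along $e\coloneqq\lim\gamma(t)/t$.
\end{lemma}

\begin{proof}
The distance from a fixed point to these sets is a bounded semi-algebraic function of $t$, so it converges, and the limit set has a first-order definition. We have $\gamma'\to e$ and $\Lambda'/\Lambda=O(1/t)$. Replacing $t$ by $t+a/\Lambda(t)$, with $a\in\R$, therefore translates the limit by $-ae$. But this replacement does not change the limit.
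\end{proof}

Where curvature and volume are bounded, a CMC hypersurface is locally a union of boundedly many graphs, with bounds on all derivatives. A limit of such hypersurfaces is thus locally a finite union of analytic sheets, and the convergence is smooth on each sheet. If the limit is invariant under translations along $e$, then every sheet is tangent to $e$. Continuing a sheet gives a complete, properly immersed hypersurface, which we call a \emph{leaf} of the limit.

\begin{lemma}\label{lem:curv}
The function $|\II|$ is bounded on $M$ outside a ball.
\end{lemma}

\begin{proof}
Otherwise, for large $t_0$, the function $\Lambda(t)\coloneqq\max\{|\II(x)|:t_0\leq|x|\leq t\}$ grows like a positive power of $t$. For large $t$ the maximum is attained on a semi-algebraic curve $\gamma(t)$ with $|\gamma(t)|=t$, and $|\II|\leq2\Lambda(t)$ in the unit ball around $\gamma(t)$. The limit of $\Lambda(t)(M-\gamma(t))$ is minimal, embedded by the maximum principle, and not flat at the origin. By Lemma~\ref{lem:limit}, its component through the origin is $\Sigma\times\R$, with $\Sigma\subset\R^3$ a complete embedded semi-algebraic minimal surface.

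We now argue as in \cite{BdC}. The Gauss map of $\Sigma$ is semi-algebraic, so the total curvature is finite. The ends of $\Sigma$ are therefore graphs of functions $a\log|x|+O(1)$ over a common plane \cite{Schoen}, and $a=0$ since $\Sigma$ is semi-algebraic. The height is then a bounded harmonic function on a punctured compact Riemann surface. Hence $\Sigma$ is a plane, a contradiction.
\end{proof}

We next use the Heintze--Karcher inequality in the form given by Montiel and Ros \cite{MR}. If a closed embedded surface $\Sigma\subset\R^3$ has principal curvatures $\lambda_1\geq\lambda_2$ with $\lambda_1+\lambda_2>0$, then the domain $\Omega$ that it bounds satisfies
\begin{equation}\label{HK}
|\Omega|\leq\int_\Sigma\int_0^{1/\lambda_1}(1-\lambda_1s)(1-\lambda_2s)\,ds
=\int_\Sigma\Bigl(\frac1{2\lambda_1}-\frac{\lambda_2}{6\lambda_1^2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:leaf}
Let $\gamma(t)\in M$ be a semi-algebraic curve with $|\gamma(t)|=t$. Then every leaf of the limit of $M-\gamma(t)$ is a round $S^2\times\R$ or $S^1\times\R^2$.
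\end{lemma}

\begin{proof}
The limit is $Z\times\R e$ and the leaf is $\Sigma\times\R e$, where $Z\subset e^\perp$ is semi-algebraic and $\Sigma$ is a properly immersed surface in $Z$ with $h=1$.

Suppose that $\Sigma$ is compact. The slices of $M-\gamma(t)$ by $e^\perp$ then contain closed embedded surfaces $\Sigma_t=\partial\Omega_t$ which converge smoothly, along a sequence, to a finite cover of $\Sigma$. Minkowski's formula gives $2|\Sigma_t|=3|\Omega_t|+o(1)$. For $\lambda_1+\lambda_2=1$, the last integrand in \eqref{HK} equals $\frac23-(2\lambda_1-1)^2/(6\lambda_1^2)$. Thus $\lambda_1=\lambda_2=\frac12$ on $\Sigma$, and $\Sigma$ is a sphere.

Suppose that $\Sigma$ is not compact. It then contains an unbounded two-dimensional stratum of $Z$. We apply Lemma~\ref{lem:limit} to $Z$ and to a curve going to infinity in this stratum. Along this curve, $\Sigma$ converges to a translation invariant surface with $h=1$, i.e., to a cylinder of radius one. The slices of $\Sigma$ through the points of the curve, orthogonal to the axis, are locally small radial graphs over the unit circle. They close up, since the number of sheets is bounded. Each of them, or a finite cover of it, is a smooth limit of embedded plane curves, namely slices of translates of $M$. So they wind around only once. Their radial function is analytic and algebraic, hence semi-algebraic, and Proposition~\ref{prop:line} with $k=1$ shows that $\Sigma$ is a round cylinder.
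\end{proof}

\subsection{Reduction to tubes over a plane}\label{sec:reduction}

Suppose that, for some curve $\gamma$ as in Lemma~\ref{lem:leaf}, the sheets through $\gamma(t)$ converge to $S^2\times\R e$. The slices of $M$ through $\gamma(t)$ orthogonal to $e$ then form a tube as in Proposition~\ref{prop:line} with $k=2$, so $M$ lies in a round cylinder. We assume from now on that there is no such curve. By curve selection, the principal curvatures of $M$ tend uniformly to $(1,0,0)$ at infinity. The leaves of the limits along arbitrary sequences have these constant principal curvatures, and so they are all round $S^1\times\R^2$.

Let $L\subset S^3$ be the set of limits of $x/|x|$ as $x\to\infty$ in $M$. It is semi-algebraic and not empty. We claim that $L$ has no isolated point $e$. Otherwise, let $E$ be the part of $M$ in a narrow cone around $e$, and let $E_s\coloneqq E\cap\{x\cdot e=s\}$. By Lemma~\ref{lem:limit} and curve selection, $N\cdot e\to0$ at infinity on $E$. For large $s$, the slice $E_s$ is therefore a closed embedded surface. Its principal curvatures tend to $(1,0)$, and $|E_s|\to\infty$ since the slices of the leaves are not compact. By \eqref{HK}, the sum $V_s$ of the volumes enclosed by the components of $E_s$ is at most $(\frac12+o(1))|E_s|$. Integrating $\Delta_M(x\cdot e)=-N\cdot e$ between two slices and using Stokes' theorem on both sides gives
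\[
\int_{E_s}|e^\top|\leq\int_{E_{s_0}}|e^\top|+V_{s_0}+V_s .
\]
Since $|e^\top|\to1$, this bounds $|E_s|$, a contradiction.

Hence $L$ contains a semi-algebraic arc. For $y$ on this arc we choose $\gamma(r,y)\in M$ semi-algebraically with $\gamma(r,y)/r\to y$. By \eqref{puiseux}, after shortening the arc, $\gamma$ parametrizes a surface $S\subset M$ with curvature $O(1/r)$, whose rescalings converge smoothly to the cone $\mathcal C$ over the arc. Near a distant point of $S$, the hypersurface $M$ is close to a round $S^1\times\R^2$ whose axis is parallel to the tangent plane of $S$. We rotate so that $\R^2\times\{0\}$ is tangent to $\mathcal C$ along a ray, and we shorten the arc again. For $s$ in a sector of $\R^2$, the slice of $M$ by $\{s\}\times\R^2$ then contains a closed embedded curve through $S$ that is close to an ellipse. These curves form a tube $T$, which bounds a solid tube $\Omega$.

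We show that $\mathcal C$ is flat; compare the condensation result in \cite{MMP}. For a vector field $X$ with compact support over the sector,
\[
\int_T\dv_TX=\int_TX\cdot N=\int_\Omega\dv X .
\]
We take $X(x)=X_0(x/\rho)/\rho$ and let $\rho\to\infty$. Per unit area of the core, $T$ has volume $2\pi+o(1)$ and $\Omega$ has volume $\pi+o(1)$. Writing $\dv=\dv_{\mathcal C}+\dv_\perp$, we obtain
\[
0=\int_{\mathcal C}\Bigl(2\pi\bigl(\dv X_0-\tfrac12\dv_\perp X_0\bigr)-\pi\dv X_0\Bigr)=\pi\int_{\mathcal C}\dv_{\mathcal C}X_0 .
\]
So $\mathcal C$ is minimal, the arc is a geodesic, and $\mathcal C\subset\R^2\times\{0\}$. The slices of $T$ therefore converge to unit circles. As their centers we take the last two coordinates of $x-N(x)$, for $x\in S$. We have proved the following.

\begin{proposition}\label{prop:reduction}
Either $M$ lies in a round cylinder or, after a rotation, it contains a tube
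\begin{equation}\label{tube}
\bigl\{\bigl(s,\;c^0(s)+(1+R(s,\omega))\,\omega\bigr):\ s=r\ee^{\ii\theta},\ r>r_0,\ |\theta|<\theta_0,\ |\omega|=1\bigr\}\subset\C\times\C,
\end{equation}
where $c^0$ and $R$ are semi-algebraic, $c^0=o(r)$, and $R=o(1)$.
\end{proposition}

\section{Tubes over a plane}\label{sec:plane}

We assume that the tube \eqref{tube} does not lie in a round cylinder, and we derive a contradiction. We set up the pole ansatz (Section~\ref{sec:ansatz}) and adapt the coordinates to the null normals of the core (Section~\ref{sec:null}). We then derive the constraints on the poles (Section~\ref{sec:poles}) and exclude holomorphic cores (Section~\ref{sec:holo}). The main theorem follows (Section~\ref{sec:result}).

\subsection{Pole ansatz}\label{sec:ansatz}

Let $z=x_1+\ii x_2$, $w=x_1-\ii x_2$, $\xi=x_3+\ii x_4$ and $\eta=x_3-\ii x_4$, and let $p(z,w,\xi,\eta)$ be a non-zero polynomial that vanishes on $M$. A complex graph $\xi=\Psi(z,w,\eta)$ has the normal $N=n(\partial_\eta-\Psi_\eta\partial_\xi-\Psi_w\partial_z-\Psi_z\partial_w)$, and the conditions $N\cdot N=1$ and $\dv N=1$ read
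\begin{equation}\label{cmc}
\Psi_\eta=\Psi_z\Psi_w-n^{-2},\qquad n_\eta=1+(n\Psi_w)_z+(n\Psi_z)_w .
\end{equation}
The round cylinder is $\Psi=1/\eta$, $n=\eta$.

We work with formal series. Let $\F$ be a finite extension of $\C(\ee^{\ii\theta})$ that consists of germs at a real point $\theta$ and is closed under complex conjugation, and let $\K\coloneqq\F((r^{-1/q}))$. We enlarge $\F$ and $q$ finitely many times without comment. The \emph{degree} of an element of $\K$ is the exponent of its leading power of $r$. Since $z=r\ee^{\ii\theta}$ and $w=r\ee^{-\ii\theta}$, the derivations $\partial_z$ and $\partial_w$ act on $\K$ and lower the degree by at least one. We give $\eta$ the degree one and use the complete ring
\[
\cR\coloneqq\Bigl\{F=\sum_{j\in\Z}F_j\eta^j:\ F_j\in\K,\ \ \deg F_j+j\to-\infty\ \text{as}\ |j|\to\infty\Bigr\}.
\]
For elements of $\cR$, an integer subscript denotes the coefficient of that power of $\eta$. We write $O(r^\gamma)$ and $o(r^\gamma)$ for elements of degree $\leq\gamma$ and $<\gamma$, respectively. The precise form of \eqref{ansatz} is as follows.

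\begin{lemma}\label{lem:ansatz}
After a translation of $\R^4$, there are $c\in\K$ and $\Psi,n\in\cR$ with the following properties. The degree $\alpha$ of $c$ is less than one, and the leading term of $c$ is not constant. The equations \eqref{cmc} and $p(z,w,\Psi,\eta)=0$ hold, and
\begin{equation}\label{leading}
\Psi=c+\frac1\eta+o(r^\alpha),\qquad n=\eta+O(r^\alpha),\qquad n_0=-\bar c+o(r^\alpha).
\end{equation}
\end{lemma}

(The proof is in Appendix~\ref{app:ansatz}.)

\subsection{Coordinates along null lines}\label{sec:null}

Let $C\in\K$ have degree at most $\alpha$. We use the coordinates $(z,w,x,\eta)$ given by the map
\begin{equation}\label{rosen}
(z,w,x,\eta)\mapsto(z-\eta C_w,\ w-\eta C_z,\ C-\eta C_zC_w+x,\ \eta).
\end{equation}
These are the classical coordinates adapted to a family of null hypersurfaces: the metric becomes $(dz-\eta\,dC_w)(dw-\eta\,dC_z)+dx\,d\eta$. Our hypersurface becomes $x=\psi^C$, and the $\eta$-component of its normal becomes $n^C$, where
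\[
\psi^C\coloneqq\Psi(z-\eta C_w,w-\eta C_z,\eta)-C+\eta C_zC_w,\qquad n^C\coloneqq n(z-\eta C_w,w-\eta C_z,\eta).
\]
The substitution is defined by Taylor's formula. It converges in $\cR$ and preserves leading terms, because $\alpha<1$. In particular, $n^C$ satisfies the same relations \eqref{leading} as $n$, and composing $p$ with \eqref{rosen} shows that $\psi^C$ is algebraic over $\K(\eta)$.

We put
\[
A\coloneqq\begin{pmatrix}C_{zw}&C_{ww}\\ C_{zz}&C_{zw}\end{pmatrix},\qquad
J\coloneqq\det(1-\eta A),\qquad
G\coloneqq(1-\eta A)^{-2}\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and $(e_1,e_2)\coloneqq(\partial_z,\partial_w)(1-\eta A)^{-1}$. Then $J$ is the volume density, and $G$ is the matrix of the tensor $e_1\otimes e_2+e_2\otimes e_1$. With
\[
\psi^C=\frac{1+v}\eta,\qquad n^C=\eta\nu,\qquad D\coloneqq\eta\partial_\eta,\qquad\nabla\coloneqq(\partial_z,\partial_w),
\]
the conditions $\dv N=1$ and $N\cdot N=1$ take the form
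\begin{subequations}\label{sys}
\begin{align}
(D+1)\nu+\nu J^{-1}DJ&=1+J^{-1}\nabla\cdot(J\nu G\nabla v),\label{sysa}\\
\nu^{-2}&=1+(1-D)v+\tfrac12\nabla v\cdot G\nabla v.\label{sysb}
\end{align}
\end{subequations}

We need two estimates. First,
\begin{equation}\label{est1}
\deg(\psi^C-1/\eta)\leq\max\bigl(\alpha-2,\ \deg\psi^C_0\bigr).
\end{equation}
Indeed, $\chi\coloneqq\psi^C-1/\eta$ has some degree $\gamma\leq\alpha$, and \eqref{sysb} gives $\chi_\eta=O(r^{\alpha-3})+O(r^{2\gamma-2})$. If $\gamma>\alpha-2$, then the leading term of $\chi$ is therefore independent of $\eta$. Second, for $\delta\in\K$ of degree at most $\alpha$,
\begin{equation}\label{est2}
\psi^{C-\delta}=\psi^C+\delta+\eta\,(\delta_w\,e_1\psi^C+\delta_z\,e_2\psi^C)+O(r^{2\deg\delta-1}).
\end{equation}
This follows from Taylor's formula, since the substitution turns $\Psi_z$ into $C_z+e_1\psi^C$ and $\Psi_w$ into $C_w+e_2\psi^C$.

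By \eqref{est2}, $\psi^{C-\delta}=\psi^C+\delta+O(r^{\deg\delta+\alpha-1})$. The iteration $C\mapsto C+\psi^C_0$, started at $c$, thus converges to an element with the same leading term as $c$. We rename this element $c$. Then \eqref{leading} still holds, and $\psi^c_0=0$.

\subsection{Constraints on the poles}\label{sec:poles}

We take $C=c$. Then $v_1=0$, and $v$ and $\nu-1$ have degree at most $\alpha-1<0$, by \eqref{est1} and \eqref{leading}. The matrix $A$ has degree exactly $\alpha-2$, since the leading term of $c$ is not affine. The focal points on the null lines, i.e., the zeros of $J$, occur at $\eta\sim r^\sigma$, where
\[
\sigma\coloneqq\min\bigl(-\deg\tr A,\ -\tfrac12\deg\det A\bigr)\geq2-\alpha>1 .
\]
Suppose that $\sigma<4-\alpha$. We say that a term $a\,r^\gamma\eta^j$ with $a\in\F$ has \emph{weight} $\gamma+\sigma j$.

\begin{lemma}\label{lem:weight}
If $\sigma<4-\alpha$, then all terms of $v$ and $\nu$ have weight $\leq0$, and all terms of the two expressions containing $G$ in \eqref{sys} have negative weight.
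\end{lemma}

(The proof is in Appendix~\ref{app:weight}.)

For a series with all weights $\leq0$, we denote the part of weight zero by a hat. This defines a ring homomorphism. Put $Y\coloneqq r^{-\sigma}\eta$. Then $\hat v,\hat\nu\in\F[[Y]]$, and $\hat J$ is a non-constant polynomial in $Y$ with $\hat J(0)=1$. Let $P\coloneqq\int_0^Y\hat J$. Equation \eqref{sysa} gives $(Y\hat J\hat\nu)'=\hat J$, so that $Y\hat\nu=P/P'$. Equation \eqref{sysb} then gives
\begin{equation}\label{primitive}
\frac d{dY}\,\frac{1+\hat v}Y=-\Bigl(\frac{P'}P\Bigr)^2=-\Bigl(\sum_i\frac{m_i}{Y-y_i}\Bigr)^2,
\end{equation}
where the $y_i$ are the distinct roots of $P$ and the $m_i$ are their multiplicities. There are at least two of them, since $\deg P\geq2$ and the root $Y=0$ is simple.

The series $\hat v$ is algebraic over $\F(Y)$. To see this, take a non-zero polynomial relation between $Y$ and $v$ over $\K$, scale it so that the largest degree of a coefficient is zero, and take the part of weight zero. Thus the rational function in \eqref{primitive} has an algebraic primitive, and its residues vanish. The residue at $y_i$ is $-2m_i\sum_{k\neq i}m_k/(y_i-y_k)$, so we obtain the constraints \eqref{locus}. (Constraints of this kind, which remove the simple poles from the square of a pole sum, are familiar from pole solutions of soliton equations; see \cite{AMM} and \cite[Section~2.1]{BKL}.) Multiplying \eqref{locus} by $m_iy_i$ and summing over $i$ gives
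\[
\sum_{i<k}m_im_k=0,
\]
which is absurd. Hence $\sigma\geq4-\alpha$. In other words, \emph{the core of an algebraic tube satisfies}
\begin{equation}\label{nilpotent}
c_{zw}=O(r^{\alpha-4}),\qquad c_{zz}c_{ww}=O(r^{2\alpha-8}).
\end{equation}

\subsection{Holomorphic cores}\label{sec:holo}

By \eqref{nilpotent}, one of $c_{zz}$ and $c_{ww}$ has degree $\alpha-2$. After a reflection that interchanges $z$ and $w$, we may assume that it is $c_{zz}$. Then $c_{ww}=O(r^{\alpha-6})$.

Each homogeneous term in $\K$ is a power of $z$ times an algebraic function of $w/z$. We expand these functions at a fixed place over $w/z=\infty$. This embeds $\K$, compatibly with degrees and derivatives, in a complete field of series in monomials $z^aw^b$ with $a,b\in\frac1q\Z$. We replace $\K$ by this field; Section~\ref{sec:null} remains valid. We also put $K\coloneqq\C((z^{-1/q}))$.

Let $f^0\in K$ be the sum of the monomials of $c$ with $b=0$, and let $\delta\coloneqq c-f^0$. By the bounds on $c_{ww}$ and $c_{zw}$, the monomials of $\delta$ have degree $\leq\alpha-4$ if $b\neq1$ and degree $\leq\alpha-2$ if $b=1$. (The monomial $w$ itself does not occur, since $\alpha<1$.) So the leading term of $c$ is a multiple of $z^\alpha$, that of $\bar c$ is a multiple of $w^\alpha$, and $\alpha\neq0$.

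By \eqref{est1} we have $e_i\psi^c=O(r^{\alpha-3})$, and so \eqref{est2} gives $\psi^{f^0}=\psi^c+\delta+O(r^{\alpha-4})$. Starting from $f^0$, we repeatedly add to $C$ the part of $\psi^C_0$ that lies in $K$. By \eqref{est2}, this converges to some $f=f^0+O(r^{\alpha-4})$ in $K$. From now on $C=f$. Then $v$ has the following properties.
\begin{itemize}
\item[(i)] The coefficient $v_1=\delta+O(r^{\alpha-4})$ contains no monomial $z^a$, and no monomial $w^b$ with $b>\alpha-4$.
\item[(ii)] We have $\deg v\leq\alpha-1$, and $v_{-1}$ contains the monomial $w^\alpha$.
\end{itemize}
The bound in (ii) follows from \eqref{est1}. The coefficient of $\eta^{-1}$ in \eqref{sysb}, together with \eqref{leading}, then gives $v_{-1}=\bar c+o(r^\alpha)$.

Let $\kappa\coloneqq f''$. Both $\kappa$ and $\kappa'$ are non-zero, since $\alpha\notin\{0,1,2\}$. We have $J=1$, $e_1=\partial_z+\kappa\eta\,\partial_w$ and $e_2=\partial_w$. Eliminating $\nu$ from \eqref{sys} gives
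\begin{equation}\label{jacobi}
(D^2-1)v=4v_{zw}+4\kappa\eta\,v_{ww}+\cN,
\end{equation}
where $\cN$ is at least quadratic in $v$. The linear part suggests the variable $Y\coloneqq\eta/w^2$, which replaces the variable $Y$ of Section~\ref{sec:poles}. The next lemma shows that the nonlinear terms do not affect the first orders in $1/w$.

\begin{lemma}\label{lem:height}
The series $v$ belongs to $K((Y))((w^{-1/q}))$. Let $u_j\in K$ and $\tilde u_j\in K$ be the coefficients of $w^{\alpha-1}Y^j$ and $w^{\alpha-2}Y^j$, respectively. Then $u_1\neq0$ and
\begin{equation}\label{rec1}
(j^2-1)u_j=4\kappa(2j-\alpha)(2j-1-\alpha)u_{j-1}\qquad(j\geq2).
\end{equation}
If $\alpha\leq-1$, then also
\begin{equation}\label{rec2}
(j^2-1)\tilde u_j=4\kappa(2j+1-\alpha)(2j-\alpha)\tilde u_{j-1}-4(2j+1-\alpha)u_j'\qquad(j\geq2).
\end{equation}
\end{lemma}

(The proof is in Appendix~\ref{app:height}.)

The relation $p(z,w-\eta f',f+(1+v)/\eta,\eta)=0$ shows that $v$ is algebraic over $K(Y,w)$. By Puiseux's theorem, the coefficient of each power of $w$ is then algebraic over $K(Y)$. Hence $\sum_{j\geq1}u_jY^j$ and $\sum_{j\geq1}\tilde u_jY^j$ are algebraic over $K(Y)$. Note also that a series in $\C[[X]]$ which is algebraic over $K(X)$ is algebraic over $\C(X)$, as one sees by taking the coefficient of a power of $z$ in a relation.

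By \eqref{rec1},
\[
\sum_{j\geq1}u_jY^j=u_1Y\;{}_2F_1\Bigl(\frac{3-\alpha}2,\frac{4-\alpha}2;3;16\kappa Y\Bigr).
\]
Lemma~\ref{lem:series}(a) shows that $\alpha$ is an integer. Thus $\alpha=-m$ with $m\geq1$, and \eqref{rec2} applies. We put
\begin{equation}\label{beta}
\beta_j\coloneqq\frac{(2j+m+1)!}{(j-1)!\,(j+1)!},\qquad s_j\coloneqq\sum_{i=2}^j\frac1{i^2-1},\qquad t_j\coloneqq\sum_{i=2}^j\frac i{i^2-1}.
\end{equation}
Then $(2j+m+1)u_j=B\,(4\kappa)^j\beta_j$ with some non-zero $B\in K$. With $\tilde u_j=d_j(4\kappa)^j\beta_j$, the recursion \eqref{rec2} becomes $d_j-d_{j-1}=-4(B'+jB\kappa'/\kappa)/(j^2-1)$. Therefore, with $X\coloneqq4\kappa Y$,
\[
\sum_{j\geq1}\tilde u_jY^j=d_1\sum_{j\geq1}\beta_jX^j-4B'\sum_{j\geq1}\beta_js_jX^j-4B\,\frac{\kappa'}\kappa\sum_{j\geq1}\beta_jt_jX^j .
\]
By Lemma~\ref{lem:series}(b), the first two series on the right are algebraic and the third is not. Since $B\kappa'\neq0$, this is a contradiction. We conclude that \emph{every tube \eqref{tube} with $h=1$ lies in a round cylinder.}

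\subsection{Main result}\label{sec:result}

Combining this conclusion with Proposition~\ref{prop:reduction}, we obtain the following.

\begin{theorem}\label{thm}
Let $M\subset\R^4$ be a smooth, embedded, connected semi-algebraic hypersurface with non-zero constant mean curvature.
\begin{itemize}
\item[(a)] If $M$ is unbounded and $\overline M\setminus M$ is bounded, then $M$ is contained in a round $S^2\times\R$ or $S^1\times\R^2$.
\item[(b)] If $M$ is a closed subset of $\R^4$, then $M$ is a round $S^3$, $S^2\times\R$ or $S^1\times\R^2$. This applies, in particular, if $M$ is a connected component of a regular algebraic hypersurface.
\end{itemize}
\end{theorem}

Part (a) is what we have proved. Part (b) follows from (a) if $M$ is unbounded, and from Alexandrov's theorem \cite{Alexandrov} if $M$ is compact.

\begin{remark}
Part (a) allows arbitrary singularities in a bounded set. Moreover, the argument in Sections~\ref{sec:ansatz}--\ref{sec:holo} uses only an arbitrarily narrow sector of the core and an arbitrarily short arc of the circle. Embeddedness enters only in Section~\ref{sec:infinity}.
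\end{remark}

\begin{remark}
It is essential that $M$ is real. For every polynomial $f$, the complex algebraic hypersurface $(\xi-f(z))\eta=1$ solves \eqref{cmc}. Reality forces the conjugate function $\bar f(w)$ to appear as well, and the transcendental terms come from the interaction of the two.
\end{remark}

\section{Discussion}\label{sec:discussion}

We have answered the question of Barbosa and do Carmo in $\R^4$. The ends were first shown to be tubes by real methods, and curved tubes were then excluded by following them along complex null lines. We mention three problems that remain.

\begin{enumerate}
\item The question is open in $\R^d$ for $d\geq5$. Our curvature bound (Lemma~\ref{lem:curv}) uses that embedded semi-algebraic minimal surfaces in $\R^3$ are planes. In $\R^d$ it would need the corresponding statement in $\R^{d-1}$.

\item We also used that two-dimensional minimal cones are flat. In $\R^5$ there are curved three-dimensional ones, such as the cone over the Veronese surface. Its shape operators in null normal directions are nilpotent, so the constraints \eqref{locus} give no information about it. Tubes around this cone are a natural next case.

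\item It would be interesting to treat immersed hypersurfaces, or hypersurfaces with an unbounded singular set. Section~\ref{sec:plane} applies to them, but the reduction in Section~\ref{sec:infinity} does not.
\end{enumerate}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:line}}\label{app:line}

By the implicit function theorem, we can move the center by $o(1)$ so that
\begin{equation}\label{norm}
R(s,\omega)=R(s,-\omega)\quad\text{for each standard basis vector }\omega .
\end{equation}
This preserves the hypotheses. Let $\varepsilon(s)\coloneqq\max|R(s,\cdot)|$. By interpolation, $\|R(s,\cdot)\|_{C^l}=O(\varepsilon^{1-\gamma})$ for all $l$ and all $0<\gamma<1$. Both $\varepsilon$ and this norm are semi-algebraic in $s$, so $\|R(s,\cdot)\|_{C^l}=O(\varepsilon)$.

For any semi-algebraic path $\omega(s)$ we have $\omega'=O(1/s)$ and $\frac d{ds}R(s,\omega(s))=O(\varepsilon/s)$. Taking for $\omega(s)$ a maximum point of $|R_s(s,\cdot)|$ gives $R_s=O(\varepsilon/s)$, uniformly in $\omega$. The same argument applies to the $\omega$-derivatives of $R$, and then to $R_s$. Hence $\|R_s\|_{C^1}$ and $\|R_{ss}\|_{C^0}$ are $O(\varepsilon/s)$. We also have $c'\to0$ and $c''=O(|c'|/s)$.

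Let $M_s\subset\R^{k+1}$ be the slice at $s$, let $N_s$ be its outer normal, and let $V\coloneqq(c'+R_s\omega)\cdot N_s$ be its normal velocity. The last $k+1$ coordinates satisfy $\Delta x_i=-N_i$, and the integral of $N_i$ between two slices vanishes by the divergence theorem. Therefore the flux
\[
\int_{M_s}\frac{V N_s}{\sqrt{1+V^2}}
\]
is independent of $s$. It tends to zero, so it is zero. Since $\int_{M_s}N_s\otimes N_s$ tends to a positive multiple of the identity, it follows that $c'=O(\varepsilon/s)$.

The mean curvature is a smooth function of $\omega$, $c'$, $c''$ and the 2-jet of $R$. Expanding it at the round cylinder, we find
\[
(\Delta_{S^k}+k)R=O(\varepsilon^2+\varepsilon/s).
\]
If $\varepsilon$ is not eventually zero, then along a sequence $R/\varepsilon$ converges in $C^2$ to a non-zero element of the kernel of $\Delta_{S^k}+k$. This is a linear function, which contradicts \eqref{norm}. Hence $R=0$ and $c'=0$ for large $s$.\qed

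\subsection{Proof of Lemma~\ref{lem:ansatz}}\label{app:ansatz}

\emph{Expansion near the circle.} We start with $c=c^0$ and $t\coloneqq\eta-\bar c$. By \eqref{puiseux} and the implicit function theorem, near generic values of $\theta$ and $\omega$ the tube is the real locus of
\[
\xi=\Psi=c+\varphi(t),\qquad\varphi=t^{-1}+\sum_{i\geq1}\varphi^{(i)}(\theta,t)\,r^{-i/q},
\]
where the $\varphi^{(i)}$ lie in one finite extension of $\C(\ee^{\ii\theta},t)$. There is a similar expansion $n=t+\cdots$. With $\tilde\partial_z\coloneqq\partial_z-\bar c_z\partial_t$ and $\tilde\partial_w\coloneqq\partial_w-\bar c_w\partial_t$, the equations \eqref{cmc} read
\begin{equation}\label{cmct}
n_t=1+\tilde\partial_z(n\,\tilde\partial_w\Psi)+\tilde\partial_w(n\,\tilde\partial_z\Psi),\qquad
\varphi_t=\tilde\partial_z\Psi\,\tilde\partial_w\Psi-n^{-2}.
\end{equation}
Since $\deg c<1$, the system is triangular. At each order in $r$, the first equation expresses $n_t$ through earlier orders. The second equation then expresses $\varphi_t$ through earlier orders and this order of $n$. An algebraic primitive of a Laurent polynomial is a Laurent polynomial. By induction, all coefficients of $n$ and $\varphi$ therefore lie in $\F[t,t^{-1}]$, for a suitable field $\F$. On the real tube we have $\bar t=\varphi(t)$, and so
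\begin{equation}\label{real}
\bar\varphi(\varphi(t))=t,
\end{equation}
where $\bar\varphi$ is obtained by conjugating the coefficients.

\emph{Choice of the center.} Replacing $c$ by $c+\delta$, with $\deg\delta<0$, replaces $\varphi(t)$ by $\varphi(t+\bar\delta)-\delta$ and preserves \eqref{cmct} and \eqref{real}. We choose $\delta\in\K$ order by order so that $\varphi$ has no term $t^0$. After a translation of $\R^4$, either $c=0$ or the leading term of $c$ is not constant. Let $\alpha\coloneqq\deg c<1$, with $\alpha=-\infty$ if $c=0$.

We claim that $n-t$ and $\varphi-1/t$ vanish or have degree $<\alpha$ in $r$, at fixed $t$. Otherwise, let $\gamma$ be the larger of the two degrees, so that $\alpha\leq\gamma<0$, and let $n^*$ and $\varphi^*$ be the parts of degree $\gamma$. Since $\tilde\partial_z\Psi$ and $\tilde\partial_w\Psi$ have degree $\leq\gamma-1$, equation \eqref{cmct} gives $n^*_t=0$ and $\varphi^*=-n^*t^{-2}$. The part of degree $\gamma$ in \eqref{real} is then $n^*-\bar n^*t^2=0$. So $n^*=\varphi^*=0$, a contradiction.

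If $c=0$, then the claim gives $\Psi=1/\eta$, and the tube lies in a round cylinder. We have excluded this case.

\emph{Continuation to large $t$.} We now give $r$ the weight $1$ and $t$ a weight $\tau\in[1,2-\alpha)$. We claim that all terms of $n-t$ have weight $\leq\alpha-2+2\tau$, and that all terms of $\varphi-1/t$ have weight $\leq\max(2\alpha-2+\tau,\alpha-2)$. The first bound is less than $\tau$, and the second is less than $\alpha$.

We use induction on the order in $r$. The operators $\tilde\partial_z$ and $\tilde\partial_w$ lower weights by at least one, and they map $1/t$ to terms of weight $\leq\alpha-3$. So the terms of $\tilde\partial_z\Psi$ and $\tilde\partial_w\Psi$ that enter \eqref{cmct} at the given order have weight $\leq\alpha-1$. Thus $n_t-1$ has weight $\leq\alpha-2+\tau$ at this order. The term $t^0$ of $n$ has weight $<\alpha$, by the previous claim, and the bound for $n$ follows. Then $n^{-2}-t^{-2}$ has weight $\leq\alpha-2-\tau$. Integrating the second equation in \eqref{cmct} gives the bound for $\varphi$, which has no term $t^0$.

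We use these bounds with some $\tau>1$ for positive powers of $t$, and the previous claim for negative powers. It follows that the series $n$ and $\varphi$ also converge when $t$ is given the degree one. The equations \eqref{cmct}, with denominators cleared, and the relation $p=0$ remain valid. Since $\deg\bar c<1$, we can substitute $t=\eta-\bar c$ and obtain elements of $\cR$. The bounds with $\tau=1$ give the first two relations in \eqref{leading}. For $j\geq1$, the term $t^j$ of $n-t$ contributes to $n_0$ in degree at most $\alpha-j+j\alpha<\alpha$. The term $t^0$ also has degree $<\alpha$, and negative powers of $t$ do not contribute. This gives the third relation.\qed

\subsection{Proof of Lemma~\ref{lem:weight}}\label{app:weight}

By the definition of $\sigma$, all terms of $\eta\tr A$ and $\eta^2\det A$ have weight $\leq0$. The same holds for $J$ and $J^{-1}$. By the Cayley--Hamilton theorem, $J^2(1-\eta A)^{-2}=P_1+P_2\,\eta A$, where $P_1$ and $P_2$ are polynomials in $\eta\tr A$ and $\eta^2\det A$. All terms of $G$ therefore have weight $\leq\sigma+\alpha-2<2$. Each of the two expressions containing $G$ in \eqref{sys} has two derivatives $\nabla$, so the second assertion follows from the first.

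Suppose that $v$ or $\nu$ has a term of positive weight, and let $\gamma<0$ be the largest degree of such a term. Since $\sigma>1$, the exponent $j$ of $\eta$ in such a term is positive. In \eqref{sysa}, the part of degree $\gamma$ of everything except $(D+1)\nu$ involves only terms of $v$ and $\nu$ of larger degree. It thus has weight $\leq0$. Since $j+1\neq0$, the term in question does not belong to $\nu$. Equation \eqref{sysb} then shows that the part of degree $\gamma$ of $(1-D)v$ has weight $\leq0$. Hence $j=1$, which contradicts $v_1=0$.\qed

\subsection{Proof of Lemma~\ref{lem:height}}\label{app:height}

\emph{The equations.} For $C=f$, put $\mu\coloneqq1+(1-D)v$. The system \eqref{sys} is
\begin{equation}\label{pp}
(D+1)\nu=1+(\nu v_w)_z+\bigl(\nu(v_z+2\kappa\eta v_w)\bigr)_w,\qquad
\nu^{-2}=\mu+v_zv_w+\kappa\eta v_w^2 .
\end{equation}
Expanding $\nu$ gives \eqref{jacobi}. Each term of $\cN$ is a product of an element of $K$, a power $\eta^l$ with $l\geq0$, and at least two factors of the form $D^i\partial_z^a\partial_w^bv$. It contains at least $2l$ derivatives $\partial_w$. Each factor $\eta$ comes with a factor $\kappa$ or $\kappa'$, and $\deg(\kappa\eta)<0$.

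The operator $D^2-1$ kills the coefficients of $\eta^{\pm1}$, so we need two more equations. For $\psi=\psi^f$ and $n=n^f$, direct differentiation shows that \eqref{pp} implies
\[
\Bigl(\frac2n+n\psi_\eta-\psi\Bigr)_\eta=(n\psi_\eta\psi_w)_z+\bigl(n\psi_\eta(\psi_z+2\kappa\eta\psi_w)\bigr)_w+\kappa n\psi_w^2 .
\]
We take the coefficient of $\eta^{-1}$ in the first equation of \eqref{pp} and in this identity. Since $\psi_\eta=-\mu/\eta^2$, we obtain
\begin{align*}
\Bigl[(\nu v_w)_z+\bigl(\nu(v_z+2\kappa\eta v_w)\bigr)_w\Bigr]_{-1}&=0,\\
\Bigl[(\mu\nu v_w)_z+\bigl(\mu\nu(v_z+2\kappa\eta v_w)\bigr)_w-\kappa\eta\nu v_w^2\Bigr]_{1}&=0 .
\end{align*}
These equations have the form
\begin{equation}\label{res}
\bigl[v_{zw}+\kappa\eta\,v_{ww}+\cN^\pm\bigr]_{\pm1}=0 .
\end{equation}
The terms of $\cN^\pm$ are of the same kind as those of $\cN$. In addition, each of them contains at least two derivatives with respect to $z$ or $w$, and at least one of these is $\partial_w$.

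\emph{Heights.} We define the \emph{height} of a monomial $z^aw^b\eta^j$ as $b+\ell_j$, where
\[
\ell_j\coloneqq j\quad(j<0),\qquad\ell_0\coloneqq1,\qquad\ell_j\coloneqq2j\quad(j>0).
\]
We have $\ell_{i+j}\leq\ell_i+\ell_j$, so the height is subadditive. The derivative $\partial_w$ lowers it by one. Multiplication by $\eta$ raises it by at most two, and by exactly one if the new exponent of $\eta$ is $\pm1$.

We call a monomial \emph{inert} if $b=0$ and $j<0$, and \emph{admissible} if it is inert or has height $\leq\alpha-1$. All admissible monomials have negative height, and $\partial_w$ kills the inert ones. If we insert admissible monomials for the factors $v$, we therefore find the following.
\begin{itemize}
\item[(H1)] The term $v_{zw}$ has height $\leq\alpha-2$, and $\kappa\eta v_{ww}$ has height $\leq\alpha-1$. The monomials of $\cN$ are inert or have height $<\alpha-1$.
\item[(H2)] In the coefficients of $\eta^{\pm1}$, the term $\kappa\eta v_{ww}$ has height $\leq\alpha-2$, and $\cN^\pm$ has height $<\alpha-2$.
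\end{itemize}

We claim that all monomials of $v$ are admissible. Otherwise, let $z^aw^b\eta^j$ be a non-admissible one of largest degree. Since $v$ and $\kappa\eta$ have negative degree, only monomials of $v$ of larger degree contribute to the right-hand side of \eqref{jacobi} in this degree. So (H1) forces $j=\pm1$. Now consider the coefficient of $z^{a-1}w^{b-1}\eta^j$ in \eqref{res}. This monomial has height $>\alpha-2$. Again only monomials of larger degree can contribute to it through $\kappa\eta v_{ww}$ and $\cN^\pm$, and by (H2) they do not. Hence $ab=0$.

If $j=1$, then (i) gives $a=0$ and $b\leq\alpha-4$, so the height is at most $\alpha-2$. If $j=-1$ and $b=0$, then the monomial is inert. If $j=-1$ and $a=0$, then the height equals the degree, which is at most $\alpha-1$ by (ii). In all cases the monomial is admissible, and this proves the claim.

We have $z^aw^b\eta^j=z^aw^{b+2j}Y^j$. For an admissible monomial, $b+2j<\min(0,j)$. So the exponents of $w$ are negative, and for each of them $j$ is bounded below. For fixed $b$ and $j$, the exponent $a$ is bounded above by (ii). Hence $v\in K((Y))((w^{-1/q}))$.

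\emph{The recursions.} For $j\geq-1$, let $g_j\in K$ be the coefficient of $w^{\alpha-1-\ell_j}\eta^j$ in $v$. Then $g_j=u_j$ for $j\geq1$, and $g_{-1}\neq0$ by (ii). We take the terms of height $\alpha-1$ in \eqref{jacobi} and use (H1). For $j\geq2$ this gives \eqref{rec1}, and for $j=0$ it gives
\[
-g_0=4\kappa\,\alpha(\alpha-1)\,g_{-1}\neq0 .
\]
By (H2), the terms of height $\alpha-2$ in the coefficient of $\eta$ in \eqref{res} give
\[
(\alpha-3)\,g_1'+\kappa(\alpha-2)(\alpha-3)\,g_0=0 .
\]
Hence $u_1=g_1\neq0$.

Finally, let $\alpha\leq-1$. The quantity $b+2j$ is additive, and it is not increased by $\eta\partial_w^2$. It is at most $-2$ for every admissible monomial, and at most $\alpha-1$ for those that are not inert. Thus $b+2j\leq\alpha-3$ for all monomials of $\cN$ with $j\geq2$. The coefficient of $w^{\alpha-2-2j}\eta^j$ in \eqref{jacobi} therefore receives no contribution from $\cN$, and it gives \eqref{rec2}.\qed

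\section{On two transcendental series}\label{app:series}

\begin{lemma}\label{lem:series}
(a) If $\alpha\notin\Z$, then ${}_2F_1\bigl(\frac{3-\alpha}2,\frac{4-\alpha}2;3;X\bigr)$ is not algebraic over $\C(X)$.

\noindent(b) Let $m\geq1$ be an integer, and let $\beta_j$, $s_j$ and $t_j$ be as in \eqref{beta}. Then $\sum\beta_jX^j$ and $\sum\beta_js_jX^j$ are algebraic over $\C(X)$, and $\sum\beta_jt_jX^j$ is not.
\end{lemma}

\begin{proof}
(a) The two upper parameters are not integers, and the lower parameter is an integer. So the hypergeometric equation has irreducible monodromy \cite{BH}, and it has a logarithmic solution at $X=0$. If one non-zero solution were algebraic, then its branches would span the space of solutions, and every solution would be algebraic.

(b) We have
\[
\beta_j=2j(2j+1)\binom{2j}j\prod_{i=3}^{m+1}(2j+i),\qquad s_j=\frac34-\frac1{2j}-\frac1{2(j+1)} .
\]
Thus $\beta_j$ and $\beta_js_j$ are polynomials in $j$ times the Catalan numbers $\binom{2j}j/(j+1)$, and their generating functions are algebraic. On the other hand, $\beta_jt_j$ is asymptotic to a positive multiple of $4^jj^{m+1/2}\log j$. As $X\uparrow\frac14$, the third series is therefore asymptotic to a positive multiple of $(1-4X)^{-m-3/2}\,|\log(1-4X)|$. This is impossible for an algebraic function.
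\end{proof}

\end{document}
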